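\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\round}{\mathsf{Round}}
\newcommand{\calA}{\mathcal{A}}

\title{A Simpler and Better Upper Bound for\\
the Joint Replenishment Problem with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Joint Replenishment Problem with Deadlines (JRP-D), retailers that
share a warehouse must be supplied within given time intervals at minimum
total ordering cost. Bienkowski et al.\ proved that JRP-D has a randomized
$1.574$-approximation algorithm and that its standard linear-program (LP)
relaxation has integrality gap at most $1.574$.

We give a short, self-contained proof of their theorem, with the better
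constant $1.568$. The bound on the gap is $1+\Omega\approx 1.5671$, where
$\Omega e^{\Omega}=1$. The proof uses the observation that a retailer can
limit its loss at a deadline by joining the orders on both sides of that
deadline. The analysis then consists of an induction on the demands and an
inequality about a single random sample.
\end{abstract}

\section{Introduction}

The \emph{Joint Replenishment Problem with Deadlines} (JRP-D) models $m$
retailers that receive goods through one warehouse and can save by ordering
at the same time. An instance consists of
\begin{itemize}
\item a rational \emph{warehouse cost} $C\ge 0$;
\item a rational \emph{retailer cost} $c_\rho\ge 0$ for each retailer
      $\rho\in\{1,\dots,m\}$;
\item a set of $n\ge 1$ \emph{demands} $(\rho,r,d)$, each with a retailer
      $\rho$, a release time $r$ and a deadline $d\ge r$.
\end{itemize}
An \emph{order} $(t,R)$ is placed at time $t$, is \emph{joined} by the
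retailers in $R$, and costs $C+\sum_{\rho\in R}c_\rho$. It satisfies the
demand $(\rho,r,d)$ if $\rho\in R$ and $r\le t\le d$. A \emph{feasible
schedule} is a set of orders satisfying every demand, and we seek one of
least total cost.

\myparagraph{Previous results.}
JRP-D is strongly NP-hard~\cite{BMSV09} and APX-hard~\cite{NS09}. The
approximation ratio was brought down from $2$~\cite{LRS06} to
$1.8$~\cite{LRSS08}, then to $5/3$ by Nonner and Souza~\cite{NS09}, and then
to $1.574$ by Bienkowski et al.~\cite[Theorem~1]{BBC15}, who also placed the
integrality gap of the standard LP between $1.245$ and $1.574$. We know of no
later improvement or simplification of their upper bound.

The last two algorithms measure time by the amount that the fractional
solution has ordered, and place orders along a random walk on this time axis.
The loss of a retailer is governed by the \emph{waste}, the distance from a
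deadline back to the last order before it. In~\cite{BBC15}, an
optional-stopping argument reduces the ratio to a bound on the expected
waste. Estimating the waste from one step of the walk gives
$e/(e-1)\approx1.582$. The ratio $1.574$ needs more: a step distribution with
a numerically chosen parameter, an atom whose mass is found by numerical
integration, and a three-case solution of an integral recurrence.

\myparagraph{Our contributions.}
We prove the theorem of Bienkowski et al.\ with $1.568$ in place of $1.574$
(Theorem~\ref{thm:main}). The new ingredient is a \emph{cap} on the waste.
When the last order before a deadline is far back, the retailer can also join
the first order after the deadline. This costs one more join and cancels the
waste completely. With the cap, the one-step estimate already beats $1.574$,
and the step distribution has a closed form that is verified by
differentiating two expressions. No recurrence or numerical integration is
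needed, and a direct induction replaces the optional-stopping analysis of the
retailers.

The rounding scheme itself is that of~\cite{NS09}, as presented
in~\cite{BBC15}. The one-step estimate (without the cap) and the density
$1/z$ that forms one of the two pieces of our distribution come from the
$e/(e-1)$ bound in~\cite{BBC15}. Joining the orders on both sides of a point
is also an old idea: it underlies the Two-Sided Retailer Push algorithm
of~\cite{LRSS08} and the $(1,2)$-approximation in~\cite{NS09}. The final
comments of~\cite{BBC15} suggest choosing at random between the latter
algorithm and a retuned random walk. We instead use a single walk, and choose
between one join and two separately at each deadline, after seeing the waste.

\myparagraph{Other related work.}
For general waiting costs in place of deadlines, a $1.791$-approximation is
known; it calls the algorithm of~\cite{BBC15} as a subroutine~\cite{BBC14}.
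Variants in which some demands may be rejected are studied in~\cite{SSGS23}.

\section{Upper Bound of 1.568}

We first show that every step distribution satisfying one inequality yields a
good rounding algorithm, and then exhibit such a distribution.

\myparagraph{The LP relaxation.}
Delaying an order until the first release time or deadline at or after it
does no harm. So only these times matter, and we rename them $1,\dots,U$,
where $U\le 2n$. The standard relaxation is
\begin{align}
\text{minimize}\quad
  & \cost(x)=C\sum_t x_t+\sum_\rho c_\rho\sum_t x^\rho_t \notag\\
\text{subject to}\quad
  & 0\le x^\rho_t\le x_t
  && \text{for all $t$ and $\rho$,} \label{eq:lp1}\\
  & \sum_{t=r}^{d}x^\rho_t\ge 1
  && \text{for all demands $(\rho,r,d)$.} \label{eq:lp2}
\end{align}

\myparagraph{Balanced distributions.}
Let $0<\gamma<1$, let $p$ be a probability distribution on $[\frac13,1]$, and
let $s$ be a sample from $p$. Write $y^+=\max\{y,0\}$. We call $p$
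\emph{$\gamma$-balanced} if
\begin{equation}\label{eq:balanced}
W(z)\;:=\;\min\{z,\gamma\}\,\Pr[s>z]+\E\bigl[(z-s)^+\bigr]\;\le\;1-\gamma
\qquad\text{for all } z\in[0,1].
\end{equation}
Since $W(1)=1-\E[s]$, this condition includes $\E[s]\ge\gamma$.

\myparagraph{A generic rounding algorithm.}
Section~\ref{sec:details} describes an algorithm $\round_p$ with the
following guarantee.

\begin{lemma}\label{lem:round}
If $p$ is $\gamma$-balanced and $x$ is a feasible LP solution, then
$\round_p$ turns $x$ into a feasible schedule of expected cost at most
$\cost(x)/\gamma$.
\end{lemma}

\subsection{The algorithm and the proof of Lemma~\ref{lem:round}}
\label{sec:details}

\myparagraph{Rescaling time.}
Put $X_t=x_1+\dots+x_t$, with $X_0=0$, and $L=X_U$. The \emph{segment} of
time $t$ is $(X_{t-1},X_t]$; these segments partition $(0,L]$. For a retailer
$\rho$, let $F_\rho$ be the continuous function on $[0,L]$ that has
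$F_\rho(0)=0$ and slope $x^\rho_t/x_t$ on each nonempty segment
$(X_{t-1},X_t]$. By~\eqref{eq:lp1}, all slopes lie in $[0,1]$ and
$F_\rho(X_t)=x^\rho_1+\dots+x^\rho_t$. In particular,
\[
\cost(x)=C\,L+\sum_\rho c_\rho\,F_\rho(L).
\]
The \emph{window} of a demand $(\rho,r,d)$ is $(a,b]=(X_{r-1},X_d]$, the
union of the segments of the times $r,\dots,d$. By~\eqref{eq:lp2},
\begin{equation}\label{eq:window}
b-a\;\ge\;F_\rho(b)-F_\rho(a)\;\ge\;1 .
\end{equation}
As there is at least one demand, $L\ge 1$.

\myparagraph{The algorithm.}
$\round_p$ has three steps.
\begin{enumerate}
\item Draw independent samples $s_1,s_2,\dots$ from $p$ and let
      $q_i=s_1+\dots+s_i$. Stop at the first index $N$ with $q_N>L-1$.
      Then $q_N\le L$, and so $N\le 3L$.
\item For each retailer, select a smallest subset of $\{q_1,\dots,q_N\}$
      that meets all of its windows. (The usual earliest-deadline greedy
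      rule finds one.)
\item For each $i\le N$, place an order at the time whose segment contains
      $q_i$, joined by the retailers that selected $q_i$.
\end{enumerate}

\myparagraph{Analysis.}
A \emph{walk from $v$} is the infinite random set
$\{v,\;v+s_1,\;v+s_1+s_2,\dots\}$, where the steps $s_i$ are independent
samples from $p$. Steps are at most $1$, and this is used throughout. If we
reveal a walk up to its first point $y$ beyond a fixed position, then the
part from $y$ onward is again a walk from $y$, because its steps have not
been examined. From now on $p$ is $\gamma$-balanced.

The first lemma bounds the capped waste.

\begin{lemma}\label{lem:waste}
Let $Q$ be a walk from $v$, let $b\ge v$, and let $q$ be the last point of
$Q$ with $q\le b$. Then $\E[\min\{b-q,\gamma\}]\le 1-\gamma$.
\end{lemma}

\begin{proof}
Condition on the walk up to its first point $y>b-1$. Either $y=v$ or the
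preceding point is at most $b-1$, so $z=b-y$ lies in $[0,1)$. Let $s$ be the
next step. If $s>z$ then $b-q=z$, and otherwise $b-q\le z-s$. Hence the
conditional expectation of $\min\{b-q,\gamma\}$ is at most
$W(z)\le 1-\gamma$.
\end{proof}

For a set $\calA$ of windows and a set $Q$ of points, let $\hit(\calA,Q)$ be
the least size of a subset of $Q$ that meets every window in $\calA$ (or
$\infty$ if there is no such subset). The next lemma is the core of the
proof.

\begin{lemma}\label{lem:retailer}
Fix a retailer $\rho$ and write $F=F_\rho$. Let $u\in[0,L]$, let $\calA$ be a
set of windows of $\rho$ contained in $(u,L]$, and let $Q$ be a walk from a
point $v\le u+1$. Then
\[
\gamma\,\E[\hit(\calA,Q)]\;\le\;F(L)-F(u).
\]
\end{lemma}

\begin{proof}
We use induction on $|\calA|$, for all $u$ and $v$ at once. The case
$\calA=\emptyset$ is trivial. Otherwise take $(a,b]\in\calA$ with the
smallest $b$. By~\eqref{eq:window}, $b\ge a+1\ge u+1\ge v$, so $Q$ has
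consecutive points $q\le b<q'$. Moreover $q\ge q'-1>b-1\ge a$, so $q$ lies in
$(a,b]$.

Condition on the walk up to $q'$. This fixes $q$ and $q'$, and the part $Q'$
of $Q$ from $q'$ onward is a walk from $q'\le q+1\le b+1$. There are two ways
to proceed. Both select $q$, and so both leave fewer than $|\calA|$ windows
to be met by $Q'$.

\smallskip\noindent
\underline{Option 1}: \emph{select $q$.} Every window in $\calA$ ends at or
after $q$, so the windows that miss $q$ are contained in $(q,L]$. Apply the
inductive hypothesis to these windows and $Q'$, with $q$ in the role of $u$.
Since $F$ has slope at most $1$, we get
\[
\gamma\,\E[\hit(\calA,Q)\mid q,q']
\;\le\;\gamma+F(L)-F(q)
\;\le\;\gamma+F(L)-F(b)+(b-q).
\]

\smallskip\noindent
\underline{Option 2}: \emph{select $q$ and $q'$.} A window that misses $q$
begins at or after $q$, so it ends at or after $q+1\ge q'$. If it misses $q'$
too, then it begins at or after $q'>b$. The remaining windows are thus
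contained in $(b,L]$, and the inductive hypothesis with $b$ in the role of
$u$ gives
\[
\gamma\,\E[\hit(\calA,Q)\mid q,q']
\;\le\;2\gamma+F(L)-F(b).
\]

The smaller of the two bounds is $\gamma+F(L)-F(b)+\min\{b-q,\gamma\}$.
Taking expectations and using Lemma~\ref{lem:waste} and
then~\eqref{eq:window},
\[
\gamma\,\E[\hit(\calA,Q)]
\;\le\;F(L)-F(b)+1
\;\le\;F(L)-F(a)
\;\le\;F(L)-F(u). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Continue the sampling in Step~1 forever, to obtain a walk
$Q=\{0,q_1,q_2,\dots\}$ from $0$.

\emph{Feasibility.}
Every window $(a,b]$ has $a\ge 0$ and length at least $1$, so it contains a
point of $Q$, and this point is not $0$. If the window contains some $q_i$
with $i>N$, then it also contains $q_N$, because $a\le L-1<q_N<q_i\le b$.
Thus in any subset of $Q$ that meets all of a retailer's windows, we may drop
$0$ and replace the points after $q_N$ by $q_N$. It follows that Step~2
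always succeeds, and that $\rho$ selects at most $\hit(\calA_\rho,Q)$ points,
where $\calA_\rho$ is the set of all its windows. A point in the window of
$(\rho,r,d)$ becomes an order at a time in $[r,d]$, so the schedule is
feasible.

\emph{Cost of the schedule.}
By Lemma~\ref{lem:retailer} with $u=v=0$, retailer $\rho$ joins at most
$F_\rho(L)/\gamma$ orders in expectation. For the warehouse, the event
$N\ge i$ depends only on $s_1,\dots,s_{i-1}$, which gives Wald's identity:
\[
L\;\ge\;\E[q_N]\;=\;\sum_{i\ge 1}\E[s_i]\,\Pr[N\ge i]\;\ge\;\gamma\,\E[N].
\]
The expected cost is therefore at most
$\bigl(C\,L+\sum_\rho c_\rho F_\rho(L)\bigr)/\gamma=\cost(x)/\gamma$.
\end{proof}

\subsection{Upper bound of $1+\Omega<1.568$}

Let $\Omega=0.56714\ldots$ be the positive solution of $\Omega e^\Omega=1$.
We use only that $\frac12<\Omega<0.568$, which holds because
$\frac12e^{1/2}<1<0.568\cdot1.764<0.568\,e^{0.568}$. Set
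\[
\gamma=\frac1{1+\Omega},\qquad\theta=1-\gamma=\Omega\gamma,
\]
so that $\frac13<\theta<\gamma<1$. Let $p$ have the distribution function
\[
H(z)=\Pr[s\le z]=
\begin{cases}
0 & \text{for } z\in[0,\theta],\\
\ln(z/\theta) & \text{for } z\in[\theta,\gamma],\\
e^{(z-1)/\gamma} & \text{for } z\in[\gamma,1].
\end{cases}
\]
At $z=\gamma$ the last two formulas give $\ln(1/\Omega)$ and $e^{-\Omega}$,
both equal to $\Omega$. So $H$ rises continuously from $0$ to $1$ on
$[\theta,1]$, and $p$ is well defined.

\begin{lemma}\label{lem:distribution}
The distribution $p$ is $\gamma$-balanced.
\end{lemma}

\begin{proof}
The function in~\eqref{eq:balanced} is
$W(z)=\min\{z,\gamma\}(1-H(z))+\int_0^zH(y)\,dy$, which is continuous. On
$[0,\theta]$ we have $W(z)=z\le\theta$. On $(\theta,\gamma)$ we have
$W'(z)=1-zH'(z)=0$, and on $(\gamma,1)$ we have
$W'(z)=H(z)-\gamma H'(z)=0$. Hence $W(z)\le\theta=1-\gamma$ on all of
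$[0,1]$.
\end{proof}

\begin{theorem}\label{thm:main}
The integrality gap of the LP relaxation is at most $1+\Omega<1.568$, and
JRP-D can be approximated within a factor of $1.568$ in randomized polynomial
time.
\end{theorem}

\begin{proof}
Let $x$ be an optimal LP solution. By Lemmas~\ref{lem:round}
and~\ref{lem:distribution}, $\round_p$ produces a feasible schedule of
expected cost at most $(1+\Omega)\,\cost(x)$. Some outcome costs no more than
this, which bounds the gap.

For the running time, $x$ can be computed in polynomial time, and we may
assume that its entries are at most $1$, since truncating them at $1$
preserves~\eqref{eq:lp1} and~\eqref{eq:lp2}. Then $N\le 3L\le 6n$, so
$\round_p$ takes polynomial time apart from the sampling of real numbers.

To avoid real numbers, fix a constant $\delta>0$ with
$\theta-\delta\ge\frac13$ and $1/(\gamma-\delta)\le1.568$. A sample from $p$
is $s=H^{-1}(\xi)$ for $\xi$ uniform in $[0,1]$, where
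$H^{-1}\colon[0,1]\to[\theta,1]$ is uniformly continuous. So a fixed finite
table, indexed by a constant number of leading bits of $\xi$, gives a
rational $\tilde s$ with $s-\delta\le\tilde s\le s$. Replacing $s$ by
$\tilde s$ and $\gamma$ by $\gamma-\delta$ does not increase the first term
of $W(z)$, and increases the second by at most $\delta$. Thus the
distribution of $\tilde s$ is $(\gamma-\delta)$-balanced. By
Lemma~\ref{lem:round}, rounding with it gives expected cost at most
$1.568\,\cost(x)$, and $\cost(x)$ is at most the optimum.
\end{proof}

\section{Final Comments}

Bienkowski et al.\ conjectured that neither of their bounds on the
integrality gap, $1.245$ and $1.574$, is tight. Theorem~\ref{thm:main}
confirms this for the upper bound. It does not conflict with their belief
that their distribution is optimal for their \emph{tally game}, since that
game charges the waste in full, while Lemma~\ref{lem:retailer} charges at
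most $\gamma$ of it.

We have no reason to think that $1+\Omega$ is tight either. For example,
Lemma~\ref{lem:waste} ignores all but one step of the walk. Determining the
gap remains open.

\end{document}
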